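\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\ff}{\mathbb F}
\newcommand{\mK}{\mathbb K}
\newcommand{\VV}{\mathbb V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\be}{\mathbf e}
\newcommand{\ii}{\mathbf i}
\newcommand{\esi}{\varepsilon}
\newcommand{\rk}{\mathrm{rk\,}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\codim}{\mathrm{codim\,}}
\newcommand{\ev}[1]{\langle #1\rangle}
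\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Components of null-cones]
{Irreducible components of the null-cones of centralisers
in orthogonal and symplectic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be an arbitrary nilpotent element of an orthogonal or symplectic
Lie algebra $\g$. We prove that the null-cone $\cN(e)\subset\g_e^*$ is
equidimensional, compute its dimension, and classify its irreducible
components. They are in bijection with explicit equivalence classes of
rigged configurations with signs.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $\g$ be a reductive Lie algebra over an algebraically closed field
$\ff$ of characteristic zero, and let $\g_e$ be the centraliser of a
nilpotent element $e\in\g$. The {\it null-cone} $\cN(e)\subset\g_e^*$ is
the common zero set of the homogeneous elements of positive degree in
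$\cS(\g_e)^{\g_e}$. For $e=0$ it is the nilpotent cone, which is
irreducible of codimension $\rk\g$. In general both properties can fail.

Panyushev, Premet, and Yakimova \cite{ppy} proved that
$\codim\cN(e)=\rk\g$ in type $A$. In \cite[Section~8]{y}, Yakimova obtained
the same equality for $\gt{sp}(\VV)$ when all Jordan blocks of $e$ have
even size, and for $\gt{so}(\VV)$ when all of them have odd size.
Charbonnel and Moreau \cite{cm1,cm2} extended it to all of type $C$ and to
many more orthogonal elements, and found orthogonal elements for which it
is false. Irreducible components are counted in \cite[Section~7]{y} for
hooks and two-row partitions in type $A$, and a general combinatorial
answer is asked for there. If $\g_e$ is a Takiff algebra, then $\cN(e)$ is
irreducible \cite[Appendix]{mus}. We know of no earlier general description
of the components in types $B$, $C$, $D$, even under the parity assumptions
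of \cite[Section~8]{y}.

In this paper we determine the dimension and the irreducible components of
$\cN(e)$ for {\it every} nilpotent element of $\gt{sp}(\VV)$ and
$\gt{so}(\VV)$. The result is Theorem~\ref{main}, stated in
Section~\ref{conf}. It concerns $\cN(e)$ as a variety; we do not compute
the multiplicities of the components. The indexing set is a signed version
of the rigged configurations of Kirillov and Reshetikhin \cite{kr}, in
which vacancy numbers are allowed to drop to $-2$.

In Section~\ref{penc}, we realise $\g_e^*$ by pencils of Hermitian matrices
over $\ff[[t]]$. This is close to the description of slices by polynomial
matrices in \cite{mv}. Section~\ref{gz} introduces coordinates on the
space of pencils, which are a variant of the Gelfand--Zeitlin coordinates
of Kostant and Wallach \cite{kw}. The volume form is logarithmic in these
coordinates. As is shown in Section~\ref{gen}, this forces every component
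to be described by the valuations of the coordinates and finitely many
signs. The idea of labelling components by such valuations comes from the
work of Goncharov and Shen \cite{gs}; for another tropical appearance of
rigged configurations see \cite{lps}. In Section~\ref{int}, we find out
which labels occur and when two of them give the same component.
Section~\ref{eq} provides equations for $\cN(e)$ and completes the proof.
Examples are collected in Section~\ref{exs}.

\section{Configurations}\label{conf}

Set $\kappa=0$ if $\g=\gt{sp}(\VV)$ and $\kappa=1$ if $\g=\gt{so}(\VV)$.
Let $\lambda_1\ge\ldots\ge\lambda_k>0$ be the partition of $e$. The parts
with $\lambda_j+\kappa$ odd have even multiplicities. Let $\ev{x}$ denote
the least even integer that is $\ge x$. For $0\le m,i\le k$ put
$$
n_m=\kappa k+\lambda_{m+1}+\ldots+\lambda_k,\qquad
\alpha_i=\ev{\kappa i},\qquad
\delta_i=\ev{\kappa i+\lambda_{k-i+1}+\ldots+\lambda_k}.
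$$

If $\kappa=1$ and an even part occupies exactly the positions
$2s+1,\ldots,2s'$, we call the set of integers $[s,s']$ a {\it Pfaffian
segment}. Let $p$ be the sum of the numbers $s'-s$ over all Pfaffian
segments; thus $p=0$ for $\kappa=0$. If $\kappa=1$ and $\lambda_1$ is even,
of multiplicity $2r$, set
$$
\cE=\begin{cases}
\{r,\ldots,2r-1\} & \text{if } k=2r,\\
\{r+1,\ldots,2r+1\} & \text{if } k=2r+2 \text{ and $\lambda_k$ is even},\\
\{r+1,\ldots,2r\} & \text{otherwise.}
\end{cases}
$$
In all other cases $\cE=\varnothing$. For $1\le m\le k$, put
$b^e_m=\ev{n_{m-1}}+2$ if $m-1\in\cE$, and $b^e_m=\ev{n_{m-1}}$ otherwise.

More generally, let $b=(b_1,\ldots,b_k)$ be any sequence of even integers
with $b_m\ge n_{m-1}$. Set $b_0=n_0=\delta_k$ and
$$
\varphi_k(\nu)=\min_{0\le m\le k}(b_m+m\nu),\qquad \nu\in\mathbb R.
$$

\begin{df}
A {\it configuration} consists of a multiset of {\it strings} on each of
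the {\it levels} $1,\ldots,k-1$. A string $\sigma$ has a {\it length}
$\nu_\sigma\in\mathbb Z_{\ge0}$ and is either real or complex. A {\it real}
string has even length and carries a sign $\esi_\sigma=\pm1$. A
{\it complex} string carries a {\it rigging} $J_\sigma\in\mathbb Z$.
Counting every complex string twice, we require that level $i$ has $i$
strings of total length $\delta_i-\alpha_i$.
\end{df}

Put $\varphi_0=0$ and, for $1\le i<k$,
$$
\varphi_i(\nu)=\alpha_i+\sum_\sigma\min(\nu,\nu_\sigma),\qquad
\psi_i=\varphi_{i-1}+\varphi_{i+1},\qquad P_i=\psi_i-2\varphi_i.
$$
The sum is over level $i$, with complex strings again counted twice. For a
string $\sigma$ of level $i$, let $P_\sigma=P_i(\nu_\sigma)-2$ if $\sigma$
is complex of even length, and $P_\sigma=P_i(\nu_\sigma)$ otherwise. Note
that all $\varphi_i$ take even values at even integers. A {\it valley} of
level $i$ is a connected component of
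$\{\nu\in\mathbb R\mid P_i(\nu)=-2\}$. We say that a string lies in a
valley if its length does.

\begin{df}
A configuration is {\it $b$-admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] $P_\sigma\ge-2$ for real $\sigma$, and
$0\le J_\sigma\le P_\sigma$ for complex $\sigma$.
\item[(A2)] A valley of level $i$ contains no real strings of levels
$i\pm1$ and, if $i=k-1$, no breakpoints of $\varphi_k$. The right
derivative of $\psi_i$ is even at all its points.
\item[(A3)] The real strings of level $i$ lying in one valley of level $i$
have the same sign. This sign is $+1$ if the valley is unbounded above.
\end{itemize}
Two $b$-admissible configurations are {\it equivalent} if they are related
by a sequence of the following moves.
\begin{itemize}
\item[(M1)] For a complex string $\sigma$ of level $i$, replace $J_\sigma$
by $P_\sigma-J_\sigma$. If $\nu_\sigma$ is odd, also change the signs of
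all shorter real strings of levels $i\pm1$.
\item[(M2)] For a real string $\sigma$ of level $i$, change the signs of
all real strings of levels $i\pm1$ of length $\le\nu_\sigma$. If the right
derivative of $\psi_i$ at $\nu_\sigma$ is odd, also change $\esi_\sigma$.
\item[(M3)] Change the signs of two real strings of equal length on
adjacent levels.
\item[(M4)] For some $m\ge1$, change the signs of all real strings $\sigma$
of level $k-1$ such that $\varphi_k$ is affine of slope $m$ near
$\nu_\sigma$.
\item[(M5)] Change the sign of one real string of level $k-1$ whose length
is a breakpoint of $\varphi_k$.
\end{itemize}
\end{df}

There are finitely many $b$-admissible configurations. It will be seen
from the proof that the moves preserve admissibility.

\begin{thm}\label{main}
Let $e$ be any nilpotent element of $\g=\gt{sp}(\VV)$ or
$\g=\gt{so}(\VV)$. Then every irreducible component of $\cN(e)$ has
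codimension $\rk\g-p+|\cE|$ in $\g_e^*$. The components are in bijection
with the equivalence classes of $b^e$-admissible configurations.
\end{thm}

The bijection is explicit: a generic point of each component is written
down in Section~\ref{gen}. We first record the shape of the valleys.

\begin{lm}\label{val}
Assume {\rm(A1)}. Then $P_i\ge-2$, and a valley of level $i$ contains no
complex strings of level $i$. Its finite endpoints, and the breakpoints of
$\psi_i$ lying in it, are lengths of real strings of level $i$. If
{\rm(A2)} holds as well, then valleys of adjacent levels are at distance at
least $2$.
\end{lm}
\begin{proof}
The lengths of level $i$ cut $\mathbb R$ into intervals on which $P_i$ is
concave, and $P_i$ is constant near $\pm\infty$. At these lengths
$P_i\ge-2$, and at the lengths of complex strings $P_i\ge0$. Hence
$P_i\ge-2$ everywhere, and if $P_i=-2$ at an inner point of one of the
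intervals, then $P_i$ is constant on that interval. This gives the first
assertions. If two valleys of adjacent levels meet, their intersection
either contains a finite endpoint of one of them or equals $\mathbb R$.
In both cases it contains a real string of one of the two levels, contrary
to (A2). Finally, all finite endpoints are even.
\end{proof}

\section{Hermitian pencils}\label{penc}

Let $\cO=\ff[[t]]$, $K=\ff((t))$, $\cO_0=\ff[[t^2]]$, and
$K_0=\ff((t^2))$. Let $v$ be the valuation with $v(t)=1$. We write
$\bar y(t)=y(-t)$, and $Y^*$ for the conjugate transpose of a matrix $Y$.
Set $L=\cO^k$, with basis $\be_1,\ldots,\be_k$, and
$$
\cM={\rm Mat}_k(\cO),\qquad \cH=\{a\in t^\kappa\cM\mid a^*=a\}.
$$
Polynomials on $\cH$ and closed subsets of $\cH$ are always pulled back
from the finite-dimensional space $\cH/t^{2N}\cH$ with $N$ large.

Let $h\in\cH$ be the following block diagonal matrix. Running through the
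numbers $l=\lambda_j+\kappa$ in increasing order, take a block $(t^l)$ for
each even $l$, and a block
$\left(\begin{smallmatrix}t^{l+1}&t^l\\-t^l&0\end{smallmatrix}\right)$ for
each pair of equal odd $l$. For any matrix $Y$, let $Y_i$ be its upper left
$i\times i$ corner. Then $\det h_i=t^{\delta_i}$.

\begin{lm}\label{model}
Put $\cH_0=\{hY+Y^*h\mid Y\in\cM\}$. Then $\g_e^*\cong\cH/\cH_0$, and the
coadjoint action is induced by the operators $a\mapsto Ya+aY^*$, where
$Y\in\cM$ and $Yh+hY^*=0$.
\end{lm}
\begin{proof}
We may take $\VV=L/t^{-\kappa}hL$, with $e$ acting as $t$ and with the form
${\rm Res}_{t=0}(t^\kappa u^*h^{-1}w)$. This form is non-degenerate,
$e$-invariant, skew-symmetric for $\kappa=0$, and symmetric for $\kappa=1$.
The algebra $\gt{gl}(\VV)_e$ equals $(\cM\cap h\cM h^{-1})/h\cM t^{-\kappa}$.
Bringing $h$ to the Smith form, one sees that the pairing
${\rm Res}\,\tr(h^{-1}Ya)$ identifies its dual with
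$t^\kappa\cM/(h\cM+\cM h)$. The coadjoint action is
$a\mapsto Ya-ah^{-1}Yh$. The involution defining $\g_e$ is
$Y\mapsto-hY^*h^{-1}$, and the dual involution is $a\mapsto a^*$. It
remains to take fixed points.
\end{proof}

For $a\in\cH$, consider the pencil $M(x)=h-xa$ and write
$$
\det M(x)=\sum_{m=0}^k c_mx^m,\qquad c_m=\sum_j c_{m,j}t^j\in K_0 .
$$
Here $c_0=t^{n_0}$, and the Smith form of $h$ gives $v(c_m)\ge n_m$. The
operators of Lemma~\ref{model} annihilate all $c_m$, since
$\tr(Y+Y^*)=0$ for them.

Now let $Y\in\cM$ be arbitrary and $\tau=\tr(Y+Y^*)$. Let $\nabla$ and
$\nabla'$ be the derivatives at $a$ in the directions $hY+Y^*h$ and
$aY+Y^*a$. Since $h=M+xa$, we have $\nabla M=-x(MY+Y^*M)+x\nabla'M$. Hence
\begin{equation}\label{var}
\nabla c_{m+1}=\nabla'c_m-\tau c_m\in t^{n_m}\cO
\qquad(0\le m\le k,\ \ c_{k+1}=0).
\end{equation}
Therefore the $c_{m,j}$ with $n_m\le j<n_{m-1}$ and $j$ even belong to
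$\cS(\g_e)^{\g_e}$. There are $\rk\g$ of them, and we call them
{\it standard} invariants; cf. \cite[Section~6]{y}.

Let $[s,s']$ be a Pfaffian segment, corresponding to a part $d$. The
numbers $n_{2s},\ldots,n_{2s'}$ are even. There are polynomials $q_j$ on
$\cH$, homogeneous of degree $j$, such that
\begin{equation}\label{pf}
\sum_{m=2s}^{2s'}c_{m,n_m}X^m=\Big(\sum_{j=s}^{s'}q_jX^j\Big)^2 .
\end{equation}
Indeed, the left hand side is the coefficient of the lowest possible power
of $t$ in $\det M(t^dX)$. Passing to the Schur complement of the parts
smaller than $d$, we see that it is a constant multiple of the determinant
of the lower right $2s'\times2s'$ corner of $t^{-d-1}M(t^dX)$ at $t=0$.
That corner is skew-symmetric. (Squares of this kind are familiar from
\cite{sp} and \cite[Section~5]{cm1}.) We choose the square roots so that
$q_0=1$ if $s=0$, and so that two segments with a common end $j$ give the
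same $q_j$. Being algebraic over the standard invariants, the $q_j$ lie in
$\cS(\g_e)^{\g_e}$.

Let $\cB$ consist of the $q_j$ with $j>0$ and of those standard invariants
that do not occur in \eqref{pf}. Then $|\cB|=\rk\g-p$, and $\cB$ has the
same zero set as the standard invariants. Thus the set
$$
Z(b)=\{a\in\cH\mid v(c_m)\ge b_m \text{ for } 1\le m\le k\}
$$
is defined by $c(b):=\rk\g-p+\frac12\sum_{m=1}^k(b_m-\ev{n_{m-1}})$
equations. We will need the identity
\begin{equation}\label{count}
2c(b)=\sum_{m=1}^k b_m+\sum_{i=1}^{k-1}(\alpha_i-\delta_i)-\kappa k(k+1).
\end{equation}
To check it, note that $\ev{n_{k-i}}-\delta_i=\alpha_{k-i}$ for
$1\le i\le k$, unless $\kappa=1$, $k-i$ is odd, and $i$ is the first row of
a $2\times2$ block of $h$. There are $p$ such exceptions, and for them the
difference is $\alpha_{k-i}-2$. So \eqref{count} reduces to the equality
$\delta_k+2\sum_{i<k}\alpha_i-\kappa k(k+1)=2\,\rk\g$, which is immediate.

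Sections~\ref{gz}--\ref{int} are devoted to the following statement.

\begin{thm}\label{zb}
All irreducible components of $Z(b)$ have codimension $c(b)$ in $\cH$. They
are in bijection with the equivalence classes of $b$-admissible
configurations.
\end{thm}

\section{Coordinates on the space of pencils}\label{gz}

For the moment let $a$ be any $k\times k$ matrix over an algebraically
closed field containing $K$. Set $f_0=1$ and $f_i=\det M_i(x)$, so that
$f_i(0)=t^{\delta_i}$. We say that $a$, or the sequence $(f_i)$, is
{\it non-degenerate} if $\deg f_i=i$ for all $i$ and, for $i<k$, the
polynomial $f_i$ is separable and prime to $f_{i+1}$. For $i<k$, the roots
of $f_i$ are called the {\it roots of level $i$}.

Suppose that $a$ is non-degenerate. Let $u_i(x)$ be the combination of
$\be_1,\ldots,\be_i$ defined by $M_iu_i=(f_i/f_{i-1})\be_i$. Its $i$-th
coordinate is $1$, and $u_i(\beta)$ spans the kernel of $M_i(\beta)$ for
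each root $\beta$ of level $i$. The function $u_{i+1}(x)$ is regular at $0$
and $\infty$. Its poles are simple and lie at these roots, with residues in
the kernels. Hence there are scalars $y_\beta$ such that
\begin{equation}\label{rec}
u_{i+1}(x)=u_{i+1}(0)-\sum_{f_i(\beta)=0}\frac{x}{x-\beta}\,y_\beta\,u_i(\beta).
\end{equation}
Define $\tilde u_i$ and $\tilde y_\beta$ in the same way for the transposed
pencil.

\begin{prop}\label{chart}
{\sf(i)} For each root $\beta$ of level $i$,
\begin{equation}\label{norm}
y_\beta\tilde y_\beta=N_\beta:=
-\frac{f_{i-1}(\beta)f_{i+1}(\beta)}{\beta^2f_i'(\beta)^2}.
\end{equation}

{\sf(ii)} Every non-degenerate sequence $(f_i)$ with $f_i(0)=t^{\delta_i}$,
together with a solution of \eqref{norm}, comes from a unique matrix $a$.

{\sf(iii)} Up to a non-zero rational factor,
$$
\bigwedge_{i,j}da_{ij}=\prod_{i=1}^{k-1}\frac{\det a_i}{t^{\delta_i}}\cdot
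\bigwedge_\beta\Big(d\log\beta\wedge d\log\frac{y_\beta}{\tilde y_\beta}\Big)
\wedge dc_1\wedge\ldots\wedge dc_k,
$$
where $\beta$ runs over the roots of all levels.
\end{prop}
\begin{proof}
A congruence by a fixed upper unitriangular matrix makes $h$ diagonal and
changes neither $f_i$, $y_\beta$, $\tilde y_\beta$, nor the volume form.
Let $w$ and $\tilde w^T$ be the column and the row bordering $a_i$ in
$a_{i+1}$. With $r_\beta=f_i'(\beta)/f_{i-1}(\beta)$, we have
$$
M_i(x)^{-1}=\sum_\beta\frac{u_i(\beta)\tilde u_i(\beta)^T}{r_\beta(x-\beta)},
\qquad u_{i+1}=\be_{i+1}+xM_i^{-1}w .
$$
Hence $y_\beta=-\tilde u_i(\beta)^Tw/r_\beta$,
$\tilde y_\beta=-\tilde w^Tu_i(\beta)/r_\beta$, and
$$
\frac{f_{i+1}}{f_i}=t^{\delta_{i+1}-\delta_i}-xa_{i+1,i+1}
-x^2\sum_\beta\frac{r_\beta y_\beta\tilde y_\beta}{x-\beta}.
$$
Taking residues gives (i). Once $a_i$ is known, the $y_\beta$ and
$\tilde y_\beta$ are linear coordinates for $w$ and $\tilde w$. If
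\eqref{norm} holds, the last formula is true for exactly one value of
$a_{i+1,i+1}$. This proves (ii).

In the proof of (iii) we ignore signs. Let $A_i=\det a_i$, let $\Delta$ be
the Vandermonde determinant of the roots of level $i$, and let $\Omega_i$
be the product of the differentials of the non-constant coefficients of
$f_i$. Then
$$
\prod\beta=t^{\delta_i}/A_i,\qquad \prod f_i'(\beta)=A_i^i\Delta^2,\qquad
\Omega_i=A_i^i\Delta\bigwedge d\log\beta .
$$
The matrix $(\tilde u_i(\beta)^Ta_iu_i(\gamma))$ is diagonal with entries
$-r_\beta$. So, for fixed $a_i$,
$$
dw\,d\tilde w=A_i\bigwedge_\beta r_\beta\,dy_\beta\,d\tilde y_\beta
=A_i\bigwedge_\beta d\log y_\beta\,\frac{d(f_{i+1}(\beta))}{\beta^2f_i'(\beta)} .
$$
After multiplication by $da_{i+1,i+1}$ we may replace $A_i\,da_{i+1,i+1}$
by $dA_{i+1}$. Also
$dA_{i+1}\bigwedge d(f_{i+1}(\beta))=\Delta(\prod\beta)\,\Omega_{i+1}$.
Altogether,
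$$
\Omega_i\,dw\,d\tilde w\,da_{i+1,i+1}
=\frac{A_i}{t^{\delta_i}}\bigwedge_\beta(d\log\beta\,d\log y_\beta)\,\Omega_{i+1}
$$
modulo the differentials of the coordinates of lower levels. Now use
induction, starting from $\Omega_1=da_{11}$. By \eqref{norm}, replacing
$d\log y_\beta$ by $d\log(y_\beta/\tilde y_\beta)$ doubles the top form.
\end{proof}

By (ii), a non-degenerate $a$ is a Hermitian matrix over $K$ if and only if
all $f_i$ lie in $K_0[x]$ and each $g\in{\rm Gal}(\overline K/K_0)$ takes
$(y_\beta,\tilde y_\beta)$ to $(y_{g\beta},\tilde y_{g\beta})$ when $gt=t$,
and to $(\tilde y_{g\beta},y_{g\beta})$ when $gt=-t$.

\section{Generic points of the components}\label{gen}

From now on the coefficients of our series may lie in an algebraically
closed extension $\mK$ of $\ff$; the notation $\cO$, $K$, $L$, $\cH$ is
kept. Fix $\ii=\sqrt{-1}\in\ff$.

With each configuration $\cC$, admissible or not, we associate a Hermitian
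matrix $a(\cC)$. Take the series
\begin{equation}\label{free}
\begin{array}{ll}
c_m=t^{b_m}(C_m+\ldots)\in K_0, & 1\le m\le k;\\
\beta_\sigma=t^{\nu_\sigma}(X_\sigma+\ldots)\in K_0,\quad
\xi_\sigma\in t\cO_0, & \sigma \text{ real};\\
\beta_\sigma=t^{\nu_\sigma}(X_\sigma+\ldots)\in K,\quad
y_{\beta_\sigma}\in t^{J_\sigma}\cO, & \sigma \text{ complex},
\end{array}
\end{equation}
whose coefficients are independent variables. Let $\mK$ be the algebraic
closure of the field they generate. Put $f_k=t^{n_0}+\sum_{m\ge1}c_mx^m$
and, for $i<k$, $f_i=t^{\delta_i}\prod(1-x/\beta)$. Here $\beta$ runs over
the $\beta_\sigma$ of level $i$ and, for complex $\sigma$, their
conjugates. Then $v(N_{\beta_\sigma})=P_\sigma$; for a complex string of
even length one uses that $v(\beta_\sigma-\bar\beta_\sigma)=\nu_\sigma+1$.

We set $\tilde y_\beta=\overline{y_{\bar\beta}}$. For complex $\sigma$,
equation \eqref{norm} determines $y_{\bar\beta_\sigma}$, which has
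valuation $P_\sigma-J_\sigma$. For real $\sigma$ and $\beta=\beta_\sigma$,
we take the general solution
\begin{equation}\label{yreal}
y_\beta=\pm\sqrt{(-1)^{P_\sigma/2}N_\beta}\,\exp\xi_\sigma
\end{equation}
of $y_\beta\bar y_\beta=N_\beta$. It remains to specify the sign.

If $\sigma$ is real of level $k-1$, let $\Gamma_\sigma=\sum C_mX_\sigma^m$
be the leading coefficient of $f_k(\beta_\sigma)$. The sum is over all $m$
with $b_m+m\nu_\sigma=\varphi_k(\nu_\sigma)$, and $C_0=\sqrt{C_0}=1$.
Choose the following {\it radicals}:
\begin{equation}\label{rad}
\sqrt{X_\sigma},\qquad \sqrt{X_\tau-X_\sigma},\qquad
\sqrt{C_m}\ \ (m\ge1),\qquad \sqrt{\Gamma_\sigma}.
\end{equation}
All strings here are real. In the second expression they have equal length
and $\tau$ is one level above $\sigma$; we put
$\sqrt{X_\sigma-X_\tau}=\ii\sqrt{X_\tau-X_\sigma}$. In the last one
$\nu_\sigma$ is a breakpoint of $\varphi_k$, so that $\Gamma_\sigma$ is a
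power of $X_\sigma$ times an irreducible polynomial with at least two
terms. The radicands are multiplicatively independent modulo squares in
the field generated by all $X_\sigma$ and $C_m$. Let $\Bbbk$ be obtained
from that field by adjoining the radicals. Then the sign of any single
radical can be changed by an automorphism of $\Bbbk$.

For a real string $\sigma$ of level $i$, let $\rho_\sigma$ be the product
of the following factors over the strings $\tau$ of levels $i\pm1$ with
$\nu_\tau\ge\nu_\sigma$:
$$
\begin{array}{c|cc}
 & \nu_\tau>\nu_\sigma & \nu_\tau=\nu_\sigma\\ \hline
\rule{0pt}{2.8ex}\tau \text{ real} & \ii\sqrt{X_\sigma}/\sqrt{X_\tau}
 & \sqrt{X_\tau-X_\sigma}/\sqrt{X_\tau}\\
\tau \text{ complex} & \ii^{\nu_\tau}X_\sigma/X_\tau & 1-X_\sigma/X_\tau
\end{array}
$$
For $i=k-1$ we include one more factor: $\sqrt{\Gamma_\sigma}$ if
$\nu_\sigma$ is a breakpoint of $\varphi_k$, and
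$\sqrt{C_m}(\sqrt{X_\sigma})^m$ if $\varphi_k$ has slope $m$ near
$\nu_\sigma$. Then $\rho_\sigma^2$ is the leading coefficient of
$f_{i-1}(\beta)f_{i+1}(\beta)$. We fix the sign in \eqref{yreal} by
requiring that
\begin{equation}\label{sign}
\text{the leading coefficient of } y_\beta\,\beta f_i'(\beta)
\text{ equals } \esi_\sigma\,\ii^{1+P_\sigma/2}\rho_\sigma .
\end{equation}
Proposition~\ref{chart} now provides a Hermitian matrix $a(\cC)$. It has
$v(\det a_i)=\alpha_i$ for $i<k$ and $v(\det a)=b_k$.

\begin{prop}\label{generic}
Every irreducible component of $Z(b)$ has codimension $c(b)$, and its
generic point is of the form $a(\cC)$. Conversely, if $a(\cC)\in\cH$, then
$a(\cC)$ is the generic point of a component of $Z(b)$.
\end{prop}
\begin{proof}
Let $a$ be the generic point of a component $Z$, and let $\mK$ be the
algebraic closure of the field generated by all coefficients of $a$. Since
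$Z$ contains a coset of $t^{2N}\cH$, the matrix $a$ is non-degenerate. An
$\ff$-derivation $D$ of $\mK$ acts coefficientwise on the field
$\overline K$ of Puiseux series. The matrices $Da$ form a $\mK$-subspace
$T\subset\cH$, whose codimension equals $\codim Z$.

The main observation is that $v(Dz/z)\ge0$ for every non-zero Puiseux
series $z$. Hence $T\subset\Lambda$, where $\Lambda$ is the
$\cO_0$-lattice of Hermitian matrices on which the differentials at $a$
satisfy
$$
v(d\log\beta)\ge0,\qquad v\big(d\log(y_\beta/\tilde y_\beta)\big)\ge0,
\qquad v(dc_m)\ge b_m .
$$
By the {\it covolume} of a lattice we mean the valuation of the determinant
of a basis in given coordinates over $\overline K$. The codimension of a
sublattice is half the difference of the covolumes. In the coordinates
$a_{ij}$, the lattice $\cH$ has covolume $\kappa k(k+1)+\binom k2$.

Consider an orbit of ${\rm Gal}(\overline K/K_0)$ consisting of $d$ roots.
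For $\beta$ in this orbit, $K_0(\beta)=\mK((t^{2/d}))$. The value of
$d\log\beta$ runs over $\mK[[t^{2/d}]]$, which has covolume $d-1$ with
respect to the $d$ embeddings into $\overline K$. The value of
$d\log(y_\beta/\tilde y_\beta)$ runs over the integral elements of
$tK_0(\beta)$. They form a lattice of covolume $d-1$ if $d$ is even, and of
covolume $d$ if $d$ is odd. So the orbit contributes at least $d$, with
equality exactly when $d\le2$. There are $\binom k2$ roots, and
$v(\det a_i)\ge\alpha_i$ because $a\in\cH$. By
Proposition~\ref{chart}(iii) and \eqref{count},
$$
2\,\codim Z\ \ge\ \sum_{i<k}\big(v(\det a_i)-\delta_i\big)+\binom k2
+\sum_{m\ge1}b_m-\kappa k(k+1)-\binom k2\ \ge\ 2c(b).
$$
On the other hand, $Z(b)$ is given by $c(b)$ equations. Therefore equality
holds everywhere. This means that $v(\det a_i)=\alpha_i$ for $i<k$, that
all roots lie in $K$, and that $T=\Lambda$.

The first condition implies that $a_i^{-1}h_i$ is integral, so the roots
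have non-negative valuations. Attach a real string to each root in $K_0$
and a complex string to each pair of conjugate roots. Choose a root
$\beta_\sigma$ in each pair and put $J_\sigma=v(y_{\beta_\sigma})$. Since
$T=\Lambda$, a derivation can take arbitrary values on the coefficients of
the series \eqref{free}. Hence these coefficients are algebraically
independent. After choosing the radicals, we define signs by \eqref{sign}
and obtain $a=a(\cC)$.

Conversely, let $a=a(\cC)\in\cH$. Then $a\in Z(b)$, and the matrices $Da$
fill up $\Lambda$. So $\Lambda\subset\cH$, and $\Lambda$ has codimension
$c(b)$ by the same computation. Thus, for every large $N$, the closure of
$a$ in $\cH/t^{2N}\cH$ has codimension $c(b)$ and is a component of $Z(b)$.
\end{proof}

\section{Admissibility and equivalence}\label{int}

Let $a=a(\cC)$ and $\pi_i=\det a_i/\det a_{i-1}$. The vectors $u_i(\infty)$
form the Gram--Schmidt basis of $a$, with squares $\pi_i$. Likewise
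$u_{i+1}(0)=\be_{i+1}-E_i^0\be_i$, where $E_i^0=t^{-1}$ if $i$ is the first
row of a $2\times2$ block of $h$, and $E_i^0=0$ otherwise. Let $-E_i$ be
the $i$-th coordinate of $u_{i+1}(\infty)$. By \eqref{rec},
\begin{equation}\label{sum}
E_i=E_i^0+\sum_{f_i(\beta)=0}y_\beta .
\end{equation}
The limit $P_i(+\infty)=\delta_{i-1}-2\delta_i+\delta_{i+1}$ equals $-2$ if
$E_i^0\ne0$, and is non-negative otherwise. The limit
$P_i(-\infty)=v(\pi_{i+1}/\pi_i)$ equals $-2$ if $\kappa=1$ and $i\le k-2$
is odd, and is non-negative otherwise.

\begin{lm}\label{gram}
The matrix $a$ lies in $\cH$ if and only if, for each $1\le i<k$,
\begin{itemize}
\item $u_{i+1}(\infty)\in L$, in case $P_i(-\infty)\ge0$;
\item $u_{i+1}(\infty)+E_iu_i(\infty)\in L$ and
$E_i^2\equiv\pi_{i+1}/\pi_i \pmod{t^{-1}\cO}$, in case $P_i(-\infty)=-2$.
\end{itemize}
\end{lm}
\begin{proof}
For $\kappa=0$ all $a_i$ with $i<k$ have unit determinants, and the claim
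is clear. Let $\kappa=1$ and $a\in\cH$. For odd $i$ the matrix
$t^{-1}a_{i-1}$ is invertible over $\cO$. So the projections of $\be_i$ and
$\be_{i+1}$ to the orthogonal complement of $\be_1,\ldots,\be_{i-1}$ lie in
$L$. These projections are $u_i(\infty)$ and
$u=u_{i+1}(\infty)+E_iu_i(\infty)$. The square of $u$ is
$\pi_{i+1}+E_i\bar E_i\pi_i$, and $v(\pi_i)=2$ if $i<k$. If
$v(\pi_{i+1})=0$, this square lies in $t\cO$ exactly when the stated
congruence holds. If $v(\pi_{i+1})\ge2$, it lies in $t\cO$ exactly when
$E_i\in\cO$. Hence the conditions are necessary. Conversely, they provide
a basis of $L$ in which $a$ is block diagonal with entries in $t\cO$.
\end{proof}

Suppose that (A1) and (A2) hold, and let $I$ be a valley of level $i$. By
Lemma~\ref{val}, the strings of levels $i\pm1$ lying in $I$ are complex of
even length. Let $2l$ be the slope of $\psi_i$ just to the right of $I$,
with $l=0$ if $I$ is unbounded above. Put
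$$
G_I(x)=g\,x^l\prod_\tau\Big(1-\frac{x}{X_\tau t^{\nu_\tau}}\Big),\qquad
R_I(x)=\frac{G_I(x)}{t^{\delta_i}\prod_{v(\beta)>I}(-x/\beta)
\prod_{v(\beta)\in I}(1-x/\beta)} .
$$
Here $\tau$ runs over the strings of levels $i\pm1$ in $I$, and $\beta$
over roots of level $i$. The constant $g\in\Bbbk^\times t^{\mathbb Z}$ is
chosen so that $G_I(\beta_\sigma)$ has leading term
$\rho_\sigma t^{\psi_i(\nu_\sigma)/2}$ for every string $\sigma$ of level
$i$ in $I$. This is possible by the definition of $\rho_\sigma$, and $g$
does not involve the variables of level $i$.

The order of $R_I$ at $x=0$ is half the slope of $P_i$ to the right of $I$,
and the degree of $R_I$ is half the slope of $P_i$ to the left of $I$.
Consequently:
\begin{itemize}
\item $R_I(0)=0$ if $I$ is bounded above; otherwise $R_I(0)=t^{-1}=E_i^0$;
\item $R_I(\infty)=0$ if $I$ is bounded below; otherwise
$R_I(\infty)^2\equiv\pi_{i+1}/\pi_i\pmod{t^{-1}\cO}$.
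\end{itemize}
Expanding $R_I$ into partial fractions and using \eqref{sign}, we get
\begin{equation}\label{part}
R_I(x)=R_I(0)+\sum_{v(\beta)\in I}\frac{x}{x-\beta}\,\hat y_\beta,
\qquad y_{\beta_\sigma}\equiv\esi_\sigma\hat y_{\beta_\sigma}\pmod{\cO}.
\end{equation}
At a general point with valuation in $I$, the function $R_I$ has valuation
$-1$. At a root of level $i\pm1$, one factor of $G_I$ becomes divisible by
$t$. Hence
\begin{equation}\label{zero}
R_I(\gamma)\in\cO\quad\text{for each root $\gamma$ of level $i\pm1$ with }
v(\gamma)\in I.
\end{equation}

\begin{prop}\label{nec}
If $a(\cC)\in\cH$, then $\cC$ is $b$-admissible.
\end{prop}
\begin{proof}
({\bf 1}) By Lemma~\ref{gram}, $v(E_i)\ge-1$, and the coefficient $\eta$ of
$t^{-1}$ in $E_i$ is algebraic over the coefficients of the $f_j$. So
$DE_i\in\cO$ for each derivation $D$ that annihilates all $c_m$ and
$\beta_\sigma$. Let $\beta=\beta_\sigma$ be of level $i$. If $\sigma$ is
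real, take $D\xi_\sigma=t$ and let $D$ annihilate the other series
\eqref{free}. Then \eqref{sum} gives $ty_\beta\in\cO$. If $\sigma$ is
complex, take instead $Dy_\beta=y_\beta$. Then
$DE_i=y_\beta-y_{\bar\beta}$ and $D^2E_i=y_\beta+y_{\bar\beta}$ lie in
$\cO$. This proves (A1).

({\bf 2}) Let $\eta^0$ and $\eta_\sigma$ be the coefficients of $t^{-1}$ in
$E_i^0$ and $y_{\beta_\sigma}$. Then
\begin{equation}\label{polar}
\eta=\eta^0+\sum_\sigma\eta_\sigma ,
\end{equation}
where $\sigma$ runs over the strings of level $i$ lying in valleys of level
$i$. Each $\eta_\sigma$ is $\rho_\sigma$ times a non-zero rational function
of the $X_\tau$. Further, $\eta^2$ is zero or a Laurent monomial in which
the variables of level $i$ have even exponents.

Suppose that a valley contains a real string $\tau$ of level $i\pm1$, or
that $i=k-1$ and it contains a breakpoint of $\varphi_k$. By
Lemma~\ref{val}, a real string $\sigma$ of level $i$ lies at the same
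point. Changing the sign of $\sqrt{X_\tau-X_\sigma}$, respectively of
$\sqrt{\Gamma_\sigma}$, changes the sign of $\eta_\sigma$ and of no other
term of \eqref{polar}. This is impossible. It follows that the right
derivative of $\psi_i$ has constant parity along a valley. If it is odd, we
get the same contradiction by changing the sign of $\sqrt{X_\sigma}$ for a
string $\sigma$ of level $i$ in that valley. This proves (A2).

({\bf 3}) Now \eqref{part} applies. Write
$\eta_\sigma=\esi_\sigma\hat\eta_\sigma$ and regard \eqref{polar} as an
identity of rational functions in the variables $X_\sigma$ of level $i$. If
$\sigma$ and $\sigma'$ occur in it and have equal length, then only
$\hat\eta_\sigma$ and $\hat\eta_{\sigma'}$ have a pole along
$X_\sigma=X_{\sigma'}$, and their residues are opposite. Hence
$\esi_\sigma=\esi_{\sigma'}$.

For an odd integer $\mu$ in a valley $I$, let $\zeta_\mu$ be the
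coefficient of $t^{-1}$ in $R_I(t^\mu)$. For other odd $\mu$ put
$\zeta_\mu=0$. By \eqref{part}, $\zeta_\mu$ depends only on the gap between
the lengths of level $i$ that contains $\mu$, and
$$
\sum_{\nu_\sigma=\nu}\hat\eta_\sigma=\zeta_{\nu-1}-\zeta_{\nu+1}.
$$
Also $\eta^0=\zeta_\mu$ for $\mu\gg0$, and $\eta=\pm\zeta_\mu$ for
$\mu\ll0$. Inside a valley, $\zeta_\mu$ is a non-zero constant times the
product of the leading coefficients of the roots of level $i$ with
$v(\beta)>\mu$. So the $\zeta_\mu$ belonging to different gaps inside
valleys are linearly independent. Comparing their coefficients in
\eqref{polar}, we obtain (A3).
\end{proof}

\begin{prop}\label{suf}
If $\cC$ is $b$-admissible, then $a(\cC)\in\cH$.
\end{prop}
\begin{proof}
If $x$ and $\beta$ are roots of different levels, then
$x/(x-\beta)\in\cO$. Modulo $t^{|v(x)-v(\beta)|}$, this fraction is
congruent to $1$ if $v(x)<v(\beta)$, and to $0$ if $v(x)>v(\beta)$.

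For a root $\beta$ of level $i$, set $w_\beta=y_\beta u_i(\beta)$. We prove
by induction on $i$ that
\begin{itemize}
\item[(a)] $u_{i+1}(x)\in L$ for every root $x$ of level $i+1$;
\item[(b)] $u_{i+1}(0)-\sum_{v(\beta)>\nu}w_\beta\in L$ if $\nu$ lies in no
valley of level $i$, the sum being over roots of level $i$.
\end{itemize}
For $i=0$ this is trivial, and for $i=k-1$ statement (a) is empty. Let
$i\ge1$. By induction and (A1), for a root $\beta$ of level $i$ or $i-1$ we
have $w_\beta\in t^{-1}L$. Moreover $w_\beta\in L$, unless $v(\beta)$ lies
in a valley of the same level.

Fix a valley $I$ of level $i$, and let $\esi$ be the common sign of its
strings. Letting $\gamma$ run over roots of level $i-1$, put
$$
W(x)=u_i(0)-\sum_{v(\gamma)>I}w_\gamma
-\sum_{v(\gamma)\in I}\frac{x}{x-\gamma}\,w_\gamma .
$$
The valleys of level $i-1$ are at distance at least $2$ from $I$. Hence
$W(0)\in L$ by (b) for $i-1$, and the vectors $w_\gamma$ in the last sum
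lie in $L$. For the same reason \eqref{rec} gives
$u_i(\beta)\equiv W(\beta)\pmod{tL}$ for all roots $\beta$ of level $i$
with $v(\beta)\in I$. Thus $w_\beta\equiv\esi\hat y_\beta W(\beta)\pmod L$.
Consider the partial fraction expansion
$$
R_I(x)W(x)=R_I(0)W(0)+\sum_{v(\beta)\in I}\frac{x}{x-\beta}\,\hat y_\beta W(\beta)
-\sum_{v(\gamma)\in I}\frac{x}{x-\gamma}\,R_I(\gamma)w_\gamma .
$$
Let $x$ be either $\infty$ or a root of level $i+1$. By \eqref{zero}, the
last sum lies in $L$. Therefore
\begin{equation}\label{key}
T_I(x):=\esi R_I(0)W(0)+\sum_{v(\beta)\in I}\frac{x}{x-\beta}\,w_\beta
\ \equiv\ \esi R_I(x)W(x)\pmod L .
\end{equation}
The first term of $T_I$ vanishes if $I$ is bounded above. Otherwise it
equals $E_i^0\be_i$, because $\esi=1$ and $W(0)=u_i(0)=\be_i$. So
\eqref{rec} becomes
$$
u_{i+1}(x)\equiv-\sum_IT_I(x)\pmod L .
$$

If $I$ is bounded below, then $T_I(\infty)\in L$ by \eqref{key}. Summing
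over the valleys to the right of $\nu$, we get (b). Let $x$ be a root of
level $i+1$. If $I$ lies to the left of $v(x)$, then $T_I(x)\in L$ term by
term. If it lies to the right, then $T_I(x)\equiv T_I(\infty)\equiv0$. If
$v(x)\in I$, then $T_I(x)\in L$ by \eqref{key} and \eqref{zero}. This
proves (a).

Finally, take $x=\infty$. If $P_i(-\infty)\ge0$, all valleys are bounded
below and $u_{i+1}(\infty)\in L$. Otherwise one valley $I$ is unbounded
below. For it $W(\infty)=u_i(\infty)$, and this vector lies in $L$. We get
$u_{i+1}(\infty)\equiv-\esi R_I(\infty)u_i(\infty)\pmod L$. The $i$-th
coordinate shows that $E_i\equiv\esi R_I(\infty)\pmod\cO$. So the
conditions of Lemma~\ref{gram} are satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zb}]
By Propositions~\ref{generic}, \ref{nec}, and \ref{suf}, the generic points
of the components are exactly the matrices $a(\cC)$ with $\cC$ admissible.

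Two of them give the same component if and only if some $\ff$-isomorphism
of their coefficient fields takes one matrix to the other. Such an
isomorphism respects the $c_m$, the roots of each level, the $y_\beta$,
valuations, and conjugation. Hence the configurations of a given component
are precisely those read off from one generic point by the procedure in
the proof of Proposition~\ref{generic}. That procedure involves two kinds
of choices: a root in each conjugate pair, and the radicals.

Replace $\beta_\sigma$ by $\bar\beta_\sigma$ for a complex $\sigma$. Then
$J_\sigma$ becomes $P_\sigma-J_\sigma$, the variable $X_\sigma$ becomes
$(-1)^{\nu_\sigma}X_\sigma$, and the radicands do not change. By
\eqref{sign} and the definition of the $\rho_\tau$, this is the move (M1).
In the same way, changing the sign of a radical of one of the four kinds
listed in \eqref{rad} gives (M2), (M3), (M4), or (M5), respectively. The
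one exception concerns $\sqrt{X_\sigma}$ for $\sigma$ of level $k-1$ at a
breakpoint of $\varphi_k$. There the result may differ from (M2) by the
move (M5) for $\sigma$, which does not affect the equivalence relation.
\end{proof}

\section{Equations of the null-cone}\label{eq}

Since $c(b^e)=\rk\g-p+|\cE|$, Theorem~\ref{main} follows from
Theorem~\ref{zb} and the next proposition. Its proof uses the equality
${\rm ind}\,\g_e=\rk\g$, see \cite{fan} and \cite[Theorem~1.2]{cm0}. This
equality implies that the invariant rational functions on $\g_e^*$ have
transcendence degree at most $\rk\g$.

\begin{prop}\label{equations}
The preimage of $\cN(e)$ in $\cH$ is $Z(b^e)$. It is the zero set of
$c(b^e)$ homogeneous invariants.
\end{prop}
\begin{proof}
({\bf 1}) Put $z_m=c_{m+1,n_m}$ for all $m<k$ such that $2s\le m\le2s'$ for
some Pfaffian segment $[s,s']$. Let $A$ be the algebra generated by $\cB$
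and the $z_m$. The zero set of these generators has the form $Z(b)$, with
$c(b)$ equal to their number. By Theorem~\ref{zb} they form a regular
sequence, and so $A$ is a polynomial algebra.

Let $S$ be the union of the Pfaffian segments with the point $k/2$ removed.
For $j\in S$ define a derivation of $A$ by
$$
\partial_j=\sum_l q_l\,\frac{\partial}{\partial z_{j+l}},
$$
where $l$ runs over the union of the segments containing $j$. Set
$\omega_j=2\nabla'q_j-\tau(0)q_j$. By \eqref{var} and \eqref{pf},
$\nabla z_m=\sum_{j+l=m}\omega_jq_l$, with $j$ and $l$ in one segment. If a
segment ends at $k/2$, the same formulas for $m=k$ give
$\omega_{k/2}q_{k/2}=0$, that is, $\omega_{k/2}=0$. Thus $\nabla$ acts on
$A$ as $\sum_{j\in S}\omega_j\partial_j$.

Let $\mathbb L\subset{\rm Quot}\,A$ be the field annihilated by all
$\partial_j$. By the above, it consists of invariant rational functions on
$\g_e^*$. There are $|S|+p$ variables $z_m$. Hence $\mathbb L$ contains,
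besides $\cB$, at least $p$ independent linear forms in the $z_m$ over
$\ff(\cB)$. Its transcendence degree is therefore at least $\rk\g$, and
every invariant is algebraic over $\mathbb L$.

({\bf 2}) Put $S_0=S\cap[0,r]$ if there is a Pfaffian segment $[0,r]$, and
$S_0=\varnothing$ otherwise. Call $z_m$ {\it movable} if $m\in S_0$, or if
$\partial_jz_m\ne0$ for some $j\in S\setminus S_0$. For a segment $[s,s']$
with $s>0$, the derivations $\partial_j$ with $j\in[s,s']\cap(S\setminus S_0)$
involve all its variables $z_m$ if $s\notin S_0$. If $s=r\in S_0$, they
involve all of them except $z_{2r}$, unless $s'=r+1=k/2$, when there are no
such $j$. It follows that $z_m$ is not movable exactly when $m\in\cE$.

Define $g_j\in A$, $j\in S_0$, by the unitriangular system
$z_m=\sum_{j\le m}q_{m-j}g_j$, $m\in S_0$. Then $\partial_jg_j=1$ and
$\partial_{j'}g_j=0$ for $j'\ne j$. So for $m\in\cE$ the homogeneous
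polynomial
$$
H_m=z_m-\sum_{j\in S_0}g_j\,\partial_jz_m
$$
lies in $\mathbb L$, and hence in $\cS(\g_e)^{\g_e}$. It is congruent to
$z_m$ modulo the $q_l$ with $l>0$. Thus $Z(b^e)$ is the zero set of $\cB$
and the $H_m$.

({\bf 3}) It remains to show that every homogeneous invariant $H$ of
positive degree vanishes on $Z(b^e)$. Suppose first that
$H\in A\cap\mathbb L$. Let $H^\circ$ be the polynomial in the $z_m$
obtained by setting all elements of $\cB$ to zero. For $j\in S_0$, the
equation $\partial_jH=0$ gives $\partial H^\circ/\partial z_j=0$. For
$j\in S\setminus S_0$, its part of degree one in $\cB$ gives
$\partial H^\circ/\partial z_{j+l}=0$ for all $l$ occurring in
$\partial_j$. So $H^\circ$ involves no movable variables, and $H$ vanishes
on $Z(b^e)$.

For general $H$ we argue as in \cite[Section~2]{cm1}. Complete the
generators of $A$ by linear forms $x_1,\ldots,x_d$ to a homogeneous system
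of parameters on $\cH/t^{2N}\cH$. Then $H$ is integral over
$A[x_1,\ldots,x_d]$ and algebraic over $\mathbb L$. Its minimal polynomial
over ${\rm Quot}\,A$ stays irreducible when the $x_i$ are adjoined, and so
has coefficients in $A$. These coefficients are algebraic over
$\mathbb L$, hence are annihilated by all $\partial_j$. Apart from the
leading one, they are homogeneous of positive degree. By the previous
paragraph they vanish on $Z(b^e)$, and so does $H$.
\end{proof}

Following \cite{cm1}, one calls $e$ {\it good} if the zero set of some
$\rk\g$ homogeneous invariants has codimension $\rk\g$. In that case
$\cS(\g_e)^{\g_e}$ is a polynomial algebra and $\cS(\g_e)$ is free over it
\cite[Theorem~3.3]{cm1}. Sufficient conditions on $\lambda$ are given in
\cite[Section~5]{cm1}. By Theorem~\ref{main} and
Proposition~\ref{equations}, the exact condition is $p=|\cE|$.

\begin{cl}
A nilpotent element of $\gt{so}(\VV)$ is good if and only if either it has
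no Pfaffian segment $[s,s']$ with $s>0$, or its partition is
$(d^{2r},d'^{\,2})$ with $r\ge1$ and $d>d'$ both even.
\end{cl}

\section{Examples}\label{exs}

\begin{ex}
Let $e\in\gt{sp}(\VV)$ have two even parts. A configuration is one real
string of length $\lambda_2$. For $\nu\ge0$ we have
$\varphi_2(\nu)=\lambda_2+\min(\lambda_1,2\nu)$, so both signs are
admissible. The sign can be changed, by (M4) or (M5), exactly when
$\lambda_1\ge2\lambda_2$. Hence $\cN(e)$ is irreducible if
$\lambda_1\ge2\lambda_2$, and has two components otherwise.
\end{ex}

\begin{ex}
The number of components is unbounded already for three Jordan blocks. Let
$e\in\gt{sp}(\VV)$ have three even parts, with $\lambda_1\ge2\lambda_2$ and
$\lambda_2>3\lambda_3$. Then $\varphi_3(\nu)=\lambda_3+3\nu$ up to the
breakpoint $\lambda_2$. Level $1$ has a real string of length $\lambda_3$.
Let $\nu\le\nu'$ be the lengths on level $2$, so that
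$\nu+\nu'=\lambda_2+\lambda_3$. Then $P_1(\lambda_3)=\min(\nu-\lambda_3,0)$,
and $P_2(\nu)=2\lambda_3-\nu$ for $\nu\ge\lambda_3$. In both cases the
value $-2$ is excluded by the parity condition in (A2). So level $2$
consists of two real strings with $\lambda_3\le\nu\le2\lambda_3$. All these
configurations are admissible, since $P_2(\nu')=3\nu'-2\lambda_2>0$.

For $\nu>\lambda_3$ the moves generate all changes of an even number of the
three signs, which leaves two classes. For $\nu=\lambda_3$ there is one
class. Thus $\cN(e)$ has exactly $\lambda_3+1$ irreducible components.
\end{ex}

\begin{ex}
Let $e\in\gt{so}_6$ have partition $(2,2,1,1)$. Here $p=1$, $\cE=\{2\}$,
$b^e=(10,8,8,6)$, and $\varphi_4(\nu)=\min(10,6+4\nu)$. Level $1$ has a
real string of length $0$, which lies in a valley. By (A2), level $2$ has a
complex string of length $1$. Condition (A1) leaves two possibilities for
level $3$.

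The first is a complex string of length $1$ and a real string of length
$2$. Then the rigging on level $2$ is $0$ or $1$, the sign on level $1$ is
arbitrary, and (M1) changes both at once. This gives two classes. The
second is three real strings of lengths $2,2,0$, which gives one class. So
$\cN(e)$ has three components. Under the isomorphism
$\gt{so}_6\cong\gt{sl}_4$, this agrees with the count for the hook
$(2,1,1)$ in \cite[Section~7]{y}.
\end{ex}

\end{document}
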